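\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,esint}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assu}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Tear-off prevents blow-up in transient network fluids]{Tear-off prevents blow-up: global strong solutions for transient network fluids with Bell's law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the kinetic network models of Yamamoto and of Tanaka and Edwards, in which a viscous fluid carries Hookean bonds that form, stretch and break. There is no diffusion of bonds and no bound on their length. For Bell's exponential off-rate, and for a class of convex off-rates that dominate a fixed power of the elongation, we prove that periodic strong solutions are unique and global for data of any size. This holds in two dimensions at every Reynolds number, and in three dimensions at zero or small Reynolds number.

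The model provides no a priori bound on the maximum of the stress. We prove instead that the mean stress on a ball travelling with the fluid is integrable in time, uniformly in the radius. The reason is that the material in such a ball either deforms almost affinely or has lost almost all of its bonds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Physical gels, associating polymers and cross-linked actin owe their elasticity to bonds that are continually broken and rebuilt. Transient network theory, which goes back to Green and Tobolsky \cite{GT}, describes such materials through the statistics of these bonds. Yamamoto \cite{Ya} let the off-rate depend on the elongation. Tanaka and Edwards \cite{TE1,TE2} added a finite reservoir of free linkers and used the exponential off-rate known in cell biology as Bell's law \cite{Bell}. The flow stretches the bonds and the stretched bonds drive the flow, so one has to ask whether this feedback can create a singularity. We show that it cannot. In physical terms, the network tears off before it can sustain a singular flow.

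To be specific, let $d\in\{2,3\}$ and $\TT^d=\R^d/\mathbb Z^d$. The density $\psi(t,x,q)$ of bonds at $x\in\TT^d$ with elongation $q\in\R^d$ solves
\begin{equation}\label{eq.psi}
\left\{
\begin{aligned}
&\partial_t\psi+u\cdot\nabla_x\psi+(\nabla u\,q)\cdot\nabla_q\psi+\zeta(|q|)\,\psi=\beta\,(1-\theta\mu)\,M(q),\\
&\psi(0,x,q)=\psi_I(x,q).
\end{aligned}
\right.
\end{equation}
Here $\zeta$ is the off-rate, $\beta$ is the on-rate and $M$ is the distribution of new bonds. The value $\theta=1$ gives the Tanaka--Edwards model, and $\theta=0$ gives Yamamoto's model with a constant rate of creation. The total population and the elastic stress are
\[
\mu=\int_{\R^d}\psi\,dq,\qquad \tau=\int_{\R^d}q\otimes q\,\psi\,dq .
\]
The velocity $u$ has zero mean and satisfies
\begin{equation}\label{eq.u}
\left\{
\begin{aligned}
&\Rey\,(\partial_tu+u\cdot\nabla u)-\Delta u+\nabla\pi=\dv\tau+f,\qquad \dv u=0,\\
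&u(0,x)=u_I(x)\quad\text{if }\Rey>0,
\end{aligned}
\right.
\end{equation}
where $\Rey\ge0$ is the Reynolds number and $f$ is an external force.

For a constant off-rate the system contains the Oldroyd-B model. There, local and small solutions \cite{GS} and a continuation criterion \cite{CM} are classical, but there is no global regularity theorem, even for planar creeping flow (see \cite{WZZ} for a recent account). Global weak solutions exist for several related models \cite{Ma1,Ma2,BLM}. The published global regularity results for large data that we know of rest on one of three features:
\begin{itemize}
\item diffusion of the stress \cite{CK,WZZ};
\item a corotational drift, which does not stretch the springs \cite{LZZ};
\item a stress that is bounded by construction, as for rods \cite{CFTZ,CoM} or for the integral and differential laws treated by Chupin \cite{Ch1,Ch2}.
\end{itemize}
System \eqref{eq.psi}--\eqref{eq.u} has none of these features, and to our knowledge its global regularity has been open.

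Our starting point is the work of Mili\v si\'c and Oelz \cite{MO} on a single binding site with an off-rate of at most linear growth. They saw that an unbounded off-rate limits itself: by Jensen's inequality, the flux of breaking bonds obeys a Riccati inequality. The only remaining way to lose the solution is tear-off, that is, extinction of the bonds. In \cite{MO2} they obtained global existence for a space-dependent adhesion model in which a Laplacian shares the load. We carry this alternative between control and tear-off over to \eqref{eq.psi}--\eqref{eq.u} and apply it at every length scale. Here tear-off works in our favour, because a torn region is simply a viscous fluid.

The main result is Theorem \ref{thm.main}. It gives global strong solutions for data of any size if $d=2$, or if $d=3$ and $\Rey$ is zero or small. The off-rate may be Bell's law $\zeta(r)=\zeta_0e^{\kappa r}$ or a sufficiently high power. For $d=3$ and general $\Rey$, a solution can only break down through the failure of a Prodi--Serrin condition on $u$.

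Self-limitation alone does not give this. If $|\nabla u|\le\Lambda$, then bonds break at a length $\ell$ with $\zeta(\ell)\sim\Lambda$, and $|\tau|\lesssim\ell^2$. Let $n$ be the logarithm of a H\"older norm of $\tau$. The usual logarithmic estimate for the Stokes system leads to $\dot n\lesssim n(\ln n)^2$ for Bell's law, and to a power of $n$ greater than one for a power law. Both inequalities allow blow-up.

The paper is organized as follows. Section \ref{sec.one} treats the bonds carried by one fluid particle, and Section \ref{sec.local} gives local existence. In Section \ref{sec.inertia} the Riccati inequality is used to show that inertia adds only a H\"older continuous term to $\nabla u$. Section \ref{sec.tear} contains the central estimate, a scale-invariant bound for the stress on moving balls. In Section \ref{sec.global} we follow the finest scale of the solution backwards in time and show that it cannot shrink to zero. This last step is a localized form of the losing estimates of \cite{BC,CM}.

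A homogeneous flow illustrates the mechanism. Take Bell's law, $\beta=0$ and $\nabla u=\operatorname{diag}(a,-a)$ with $a$ large. Bonds break at a length of order $\ln a$, so the stress rises to order $(\ln a)^2$. However, the bonds that survive until time $t$ come from a strip of width about $e^{-at}\ln a$. Since $\psi_I$ is bounded, the stress collapses almost at once. Section \ref{sec.tear} turns this observation into an estimate for general flows.

\section{Hypotheses and a priori estimates along a particle path}\label{sec.one}

\subsection{Hypotheses}
Throughout, $\gamma:=100$ and $\alpha:=1/6$. Functions on $\TT^d$ are regarded as periodic functions on $\R^d$. Matrices carry the operator norm, $\|\cdot\|_p$ is the norm of $L^p(\TT^d)$, and we write $\zeta(q)$ for $\zeta(|q|)$. Unless stated otherwise, the positive constants $C,c$ depend only on the data and on a fixed upper bound $T$ for the time.

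\begin{assu}\label{ass.zeta}
The function $\zeta\in C^1([0,\infty))$ is convex and nondecreasing. There are $c_0,C_0>0$ such that
\[
\zeta(r)\ge c_0(1+r)^\gamma,\qquad r\,\zeta'(r)\le C_0\,\zeta(r)^{3/2},\qquad r\ge0 .
\]
\end{assu}

\begin{assu}\label{ass.bonds}
We have $\beta>0$ and $\theta\in[0,1]$. The functions $M$ and $\psi_I$ are nonnegative and Lipschitz, $\int M\,dq=1$, $\int\psi_I\,dq\le1$, and
\[
M+|\nabla M|+\psi_I+|\nabla_{x,q}\psi_I|\le C_0\,\zeta(q)^{-4}\qquad\text{a.e.}
\]
\end{assu}

\begin{assu}\label{ass.fluid}
The force $f$ is bounded on $(0,\infty)\times\TT^d$ and has zero spatial mean. The field $u_I\in W^{2,6}(\TT^d)$ is divergence free and has zero mean.
\end{assu}

\begin{remark}
These assumptions are in force in the whole paper. They allow Bell's law with a Gaussian $M$, for all positive values of the parameters. They also allow $\zeta(r)=1+r^k$ with $k\ge100$. The exponent $\gamma$ has not been optimized, and we make no claim about slowly growing off-rates such as $1+r^2$.
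\end{remark}

\subsection{The bonds carried by one particle}
Along a particle path that starts at $x_0$, problem \eqref{eq.psi} becomes
\begin{equation}\label{eq.phi}
\partial_t\phi+A(t)q\cdot\nabla_q\phi+\zeta\phi=b(t)M,\qquad b=\beta(1-\theta\mu),\qquad \phi(0)=\psi_I(x_0,\cdot),
\end{equation}
where $\mu=\int\phi\,dq$ and $A\in L^\infty(0,T)$ is a trace-free matrix. Define $F(s,t)$ by $\partial_sF=A(s)F$ and $F(t,t)=I$, so that $\det F=1$. The probability of survival from $s$ to $t$ is
\[
S(s,t,q):=\exp\Big(-\int_s^t\zeta\big(F(s',t)q\big)\,ds'\Big).
\]
We understand \eqref{eq.phi} in the sense of characteristics: for $s\le t$,
\begin{equation}\label{eq.char}
\phi(t,q)=\phi\big(s,F(s,t)q\big)S(s,t,q)+\int_s^tb(s')\,M\big(F(s',t)q\big)S(s',t,q)\,ds' .
\end{equation}
Part c) of the next lemma adapts the Riccati argument of \cite[Section 3]{MO}.

\begin{lemma}\label{lem.mass}
Problem \eqref{eq.phi} has a unique solution. With constants independent of $A$ and $x_0$:
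\begin{enumerate}[a)]
\item $0\le b\le\beta$, $0\le\phi\le C$ and $\mu\le C$;
\item $\int_s^t\big(\int|q|^2\phi\,dq\big)^{50}ds'\le C(1+t-s)$;
\item the function $P:=\int\zeta^2\phi\,dq$ satisfies $\int_0^tP^6\,ds\le C+C\int_0^t|A|^{24}\,ds$.
\end{enumerate}
The constants in a) and b) are also independent of $T$ and $\Rey$.
\end{lemma}

\begin{proof}
Integrating \eqref{eq.char} in $q$, with $s=0$, gives a linear Volterra equation for $\mu$ with a bounded kernel. This proves existence and uniqueness. Along a characteristic,
\[
\tfrac{d}{ds}(4\ln\zeta)-\zeta\le4C_0|A|\zeta^{1/2}-\zeta\le C|A|^2 .
\]
Hence $|\phi|\le C(A)\,\zeta^{-4}$, which justifies the moment identities below.

a) The mass balance is
\begin{equation}\label{eq.mass}
\dot\mu+\int\zeta\phi\,dq=b .
\end{equation}
Thus $\dot b+\beta\theta b=\beta\theta\int\zeta\phi\,dq$, with $b(0)\ge0$. After inserting \eqref{eq.char}, this becomes a Volterra equation for $b$ with nonnegative kernel and source. So $b\ge0$, then $\phi\ge0$, and then $b\le\beta$. The bounds on $\phi$ and $\mu$ follow from $\zeta\ge c_0$.

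b) By Jensen's inequality, $(\int|q|^2\phi\,dq)^{50}\le\mu^{49}\int|q|^{100}\phi\,dq\le C\int\zeta\phi\,dq$. Now integrate \eqref{eq.mass} in time.

c) Assumption \ref{ass.zeta} and Young's inequality give
\[
\dot P\le C|A|\int\zeta^{5/2}\phi\,dq-\int\zeta^3\phi\,dq+C\le C(1+|A|^6)-\frac12\int\zeta^3\phi\,dq .
\]
By Jensen's inequality $P^{3/2}\le\mu^{1/2}\int\zeta^3\phi\,dq$. We arrive at the inequality of Riccati type
\[
\dot P+cP^{3/2}\le C(1+|A|^6).
\]
Multiply by $P^{9/2}$, bound the right-hand side by $\frac c2P^6+C(1+|A|^{24})$, and integrate.
\end{proof}

Suppose now that $|A|\le\Lambda$ with $\Lambda\ge2$. We introduce a critical length, a weight and a norm:
\begin{equation}\label{eq.ell}
\ell:=\max\big\{1,(12\Lambda/c_0)^{1/\gamma}\big\},\qquad w(q):=\max\{1,|q|/\ell\},\qquad \|\phi\|_{(\ell)}:=\ell^2\int w^2|\phi|\,dq .
\end{equation}
Note that $\ell\le C\Lambda^{1/100}$ and $|q|^2\le\ell^2w^2\le\ell^2(1+|q|)^2$.

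\begin{lemma}\label{lem.stab}
Let $\phi_1,\phi_2$ solve \eqref{eq.phi} with matrices $A_1,A_2$ bounded by $\Lambda$ and with any two starting points. Then $\|\phi_i(t)\|_{(\ell)}\le C\ell^2$, and $\hat\phi:=\phi_1-\phi_2$ satisfies
\[
\|\hat\phi(t)\|_{(\ell)}\le\|\hat\phi(s)\|_{(\ell)}+C\int_s^t\Big(\|\hat\phi\|_{(\ell)}+\ell^5|A_1-A_2|\Big)ds',\qquad s\le t .
\]
The constants do not depend on $\Lambda$.
\end{lemma}

\begin{proof}
Since $\zeta\ge12\Lambda$ for $|q|\ge\ell$, we have $\frac d{ds}\ln w\le\zeta/12$ along characteristics. As $S\le1$, it follows that
\begin{equation}\label{eq.S}
S(s,t,q)\le S(s,t,q)^{k/12}\le\Big(\frac{w(F(s,t)q)}{w(q)}\Big)^k,\qquad0\le k\le12 .
\end{equation}
Taking $k=2$, we see that the evolution without source does not increase $\|\cdot\|_{(\ell)}$. This gives the first claim.

Next we show that
\begin{equation}\label{eq.bv}
\int w^3|\nabla_q\phi_2|\,dq\le C\ell^{d-1}.
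\end{equation}
By \eqref{eq.char} it is enough to treat a function $g(Fq)S(q)$, where $F=F(s,t)$ and $g$ is $M$ or $\psi_I(x_0,\cdot)$. Because $\zeta$ is convex and nondecreasing, $\Sigma:=S^{1/2}$ is log-concave in $q$. It takes values in $[0,1]$, so its variation along any line is at most $2$. By \eqref{eq.S} we have $\Sigma\le w(Fq)^6w(q)^{-6}$, and Assumption \ref{ass.bonds} yields
\[
\big|\partial_{q_i}\big(g(Fq)S\big)\big|\le C\,w(q)^{-6}\Big(\frac{|Fe_i|}{(1+|Fq|)^2}+|\partial_{q_i}\Sigma|\Big).
\]
The integral of the bracket along any line parallel to $e_i$ is at most $C$, whatever $F$ is. Since $\int_{\R^{d-1}}w^{-3}\le C\ell^{d-1}$, we obtain \eqref{eq.bv}.

Finally, $\hat\phi$ is transported by $A_1$ with the source
\[
-(A_1-A_2)q\cdot\nabla_q\phi_2-\beta\theta M\int\hat\phi\,dq .
\]
By \eqref{eq.bv}, the first term has norm at most $C\ell^{d+2}|A_1-A_2|$. The second has norm at most $C\ell^2\int|\hat\phi|\,dq\le C\|\hat\phi\|_{(\ell)}$.
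\end{proof}

\section{Local existence for the coupled system}\label{sec.local}

For a bounded time interval $J$, let $X(J)$ consist of the divergence-free fields of zero mean in
\[
L^\infty(J;W^{2,6})\ \text{ if }\Rey=0,\qquad W^{1,6}(J;L^6)\cap L^6(J;W^{2,6})\cap C(\bar J;W^{5/3,6})\ \text{ if }\Rey>0 .
\]
In both cases $X(J)\subset L^\infty(J;C^{1,\alpha})$, with a constant independent of $J$. Given $u\in X(0,T)$, we solve \eqref{eq.phi} along each particle path, with $A=\nabla u$. This defines the solution $\psi$ of \eqref{eq.psi} and its stress $\tau[u]$. We call $(u,\psi)$ a \emph{strong solution} if \eqref{eq.u} holds with $\tau=\tau[u]$.

On the torus the Leray projector $\PP$ commutes with $\Delta$, so the classical theory of the heat equation applies \cite[Chapter IV]{LSU}. If $\Rey\,\partial_tz-\Delta z=\PP g$ on an interval $J$ of length at most $T$, with initial value $z_0$ and $g$ of zero mean, then for $1<p<\infty$
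\begin{align}
\|z\|_{X(J)}&\le C\big(\|z_0\|_{W^{5/3,6}}+\|g\|_{L^6(J\times\TT^d)}\big),\label{eq.mr}\\
\|\nabla z\|_{L^p(J\times\TT^d)}&\le C\|H\|_{L^p(J\times\TT^d)}\qquad\text{if }g=\dv H,\ z_0=0 .\label{eq.mr2}
\end{align}
For $\Rey=0$, the right-hand side of \eqref{eq.mr} is replaced by $C\|g\|_{L^\infty(J;L^6)}$. We also use the smoothing estimate
\begin{equation}\label{eq.heat}
\|e^{t\Delta}\PP\dv H\|_\infty\le Ce^{-t}\,t^{-\frac12-\frac d{2p}}\|H\|_p,\qquad t>0 .
\end{equation}

\begin{lemma}\label{lem.tau}
Let $u_1,u_2\in X(0,T)$ have gradients bounded by $\Lambda$. Set
\[
\Gamma(t):=\Big(1+\int_0^t\|\nabla^2u_2\|_6\,ds\Big)\exp\int_0^t\|\nabla u_2\|_\infty\,ds .
\]
Then
\[
\|\tau[u_2](t)\|_{W^{1,6}}\le C\ell^5\Gamma(t),\qquad \|(\tau[u_1]-\tau[u_2])(t)\|_6\le C\ell^5\Gamma(t)\int_0^t\|u_1-u_2\|_{W^{1,6}}\,ds .
\]
\end{lemma}

\begin{proof}
Put $\hat u=u_1-u_2$. Let $X_1$ and $X_2$ be the paths of $u_1$ and $u_2$ that reach $x+e$ and $x$ at time $t$. On $[0,t]$,
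\[
|X_1-X_2|\le\Big(|e|+\int_0^t\|\hat u\|_\infty\,ds\Big)\exp\int_0^t\|\nabla u_2\|_\infty\,ds .
\]
As in \cite{CDL}, let $g$ be the maximal function of $|\nabla^2u_2|$. Then $\|g\|_6\le C\|\nabla^2u_2\|_6$ and
\[
|\nabla u_1(X_1)-\nabla u_2(X_2)|\le|\nabla\hat u(X_1)|+C|X_1-X_2|\big(g(X_1)+g(X_2)\big).
\]
The initial densities differ by at most $C\ell^2|X_1(0)-X_2(0)|$ in $\|\cdot\|_{(\ell)}$. We apply Lemma \ref{lem.stab} and Gronwall's lemma and take the $L^6$ norm in $x$. Both flows preserve volume, so
\[
\|\tau[u_1](t,\cdot+e)-\tau[u_2](t,\cdot)\|_6\le C\ell^5\Gamma(t)\Big(|e|+\int_0^t\|\hat u\|_{W^{1,6}}\,ds\Big).
\]
The two claims follow by taking $u_1=u_2$ (recall that $|\tau|\le C\ell^2$) and $e=0$, respectively.
\end{proof}

\begin{theorem}\label{thm.local}
There is a unique strong solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\nabla u$ is unbounded on $(0,T^*)\times\TT^d$.
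\end{theorem}

\begin{proof}
Suppose the solution is known on $[0,t_0]$, with $t_0\ge0$ and $\|u\|_{X(0,t_0)}\le B_0$. Let $J=(t_0,t_0+\delta)$ and $B\ge B_0+2$. Consider the extensions $u\in X(0,t_0+\delta)$ with $\|u\|_{X(J)}\le B$. They form a complete metric space for the norm of $L^6(J;W^{1,6})$. Let $\Phi(u)$ be the extension that solves on $J$ the linear problem with
\[
g=\dv\tau[u]+f-\Rey\,u\cdot\nabla u .
\]

a) We have $\ell^5\le CB^{1/20}$, and $\Gamma\le C(B_0)$ once $\delta^{5/6}B\le1$. By \eqref{eq.mr} and Lemma \ref{lem.tau},
\[
\|\Phi(u)\|_{X(J)}\le C(B_0)B^{1/20}+C\,\Rey\,\delta^{1/6}B^2 .
\]
This is at most $B$ if we first take $B$ large and then $\delta$ small.

b) For differences, we treat the stress by \eqref{eq.mr2} and Lemma \ref{lem.tau}, and the convection term by $\|\nabla e^{t\Delta}g\|_6\le Ct^{-1/2}\|g\|_6$. The Lipschitz constant of $\Phi$ is then at most $C(B)\delta^{1/2}$. For small $\delta$ this gives existence and uniqueness on $J$.

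c) The step $\delta$ depends only on $B_0$ and $T$. So if $T^*<\infty$, then $\|u\|_{X(0,t)}\to\infty$ as $t\to T^*$. If $\nabla u$ were bounded, \eqref{eq.mr} and Lemma \ref{lem.tau} would give
\[
\|u\|_{X(0,t)}^6\le C'+C'\int_0^t\|u\|_{X(0,s)}^6\,ds
\]
with $C'$ independent of $t<T^*$. Gronwall's lemma then yields a contradiction.
\end{proof}

\section{Impact of inertia on the velocity gradient}\label{sec.inertia}

From now on we suppose that $T^*<\infty$, take $T=T^*$, and write $Q:=(0,T^*)\times\TT^d$. The flow preserves volume, so Lemma \ref{lem.mass} b) gives
\begin{equation}\label{eq.tau50}
\int_s^t\|\tau\|_{50}^{50}\,ds'\le C(1+t-s),\qquad 0\le s\le t<T^*,
\end{equation}
with $C$ independent of $T^*$ and $\Rey$.

\begin{lemma}\label{lem.bounded}
Let $\Rey>0$. The velocity is bounded on $Q$ in each of the following cases:
\begin{enumerate}[i)]
\item $u\in L^{d+2}(Q)$, which always holds if $d=2$;
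\item $\Rey\le\Rey_0$, where $\Rey_0>0$ depends on the other data but not on $T^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f=\dv H_f$ with $H_f$ bounded in $L^{50}(\TT^d)$.

i) If $d=2$, the energy estimate with $\tau\in L^2(Q)$ and Ladyzhenskaya's inequality give $u\in L^4(Q)$. In either dimension, split $u=z_1+z_2$, where $z_1$ solves the linear problem with data $u_I$ and $\dv\tau+f$. By \eqref{eq.mr2}, \eqref{eq.heat} and \eqref{eq.tau50}, $z_1$ is bounded and $\nabla z_1\in L^{50}(Q)$. Test the equation for $z_2$ with $-\Delta z_2$ and use
\[
\|\nabla z_2\|_{2+4/d}\le C\|\nabla z_2\|_2^{2/(d+2)}\|\Delta z_2\|_2^{d/(d+2)} .
\]
This gives
\[
\frac d{dt}\|\nabla z_2\|_2^2\le C\|u\|_{d+2}^{d+2}\|\nabla z_2\|_2^2+C\|u\|_{d+2}^2\|\nabla z_1\|_{50}^2 .
\]
Hence $z_2$ is bounded in $H^1$ and $u$ is bounded in $L^6$. Put $U(t):=\sup_{s\le t}\|u(s)\|_\infty$. Since $\|u\otimes u\|_4\le\|u\|_6^{3/2}\|u\|_\infty^{1/2}$, estimate \eqref{eq.heat} with $p=4$ gives $U\le C+CU^{1/2}$. So $U$ is bounded.

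ii) Let $\Rey\le1$ and $k(t):=e^{-t}t^{-1/2-d/100}$. By Duhamel's formula and \eqref{eq.heat},
\[
\|u(t)\|_\infty\le\|u_I\|_\infty+\frac C{\Rey}\int_0^tk\Big(\frac{t-s}{\Rey}\Big)\big(\|\tau\|_{50}+1+\Rey\,\|u\|_\infty^2\big)\,ds .
\]
We apply H\"older's inequality and \eqref{eq.tau50} on intervals of unit length. This yields $U\le C_1\Rey^{-1/50}+C_1\Rey\,U^2$, where $C_1\ge\|u_I\|_\infty$ is independent of $T^*$ and $\Rey$. If $4C_1^2\Rey^{49/50}<1$, the continuous function $U$ never reaches $2C_1\Rey^{-1/50}$.
\end{proof}

We now subtract the creeping flow driven by $\tau$, a device borrowed from the theory of compressible fluids \cite{SWZ}. Set
\[
u_\tau:=(-\Delta)^{-1}\PP\dv\tau,\qquad\cT\tau:=\nabla u_\tau,\qquad V:=\nabla u-\cT\tau .
\]

\begin{proposition}\label{prop.V}
If $\Rey=0$, or if $u$ is bounded on $Q$, then
\begin{equation}\label{eq.V}
V\in L^\infty(0,T^*;C^\alpha(\TT^d)).
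\end{equation}
\end{proposition}

\begin{proof}
For $\Rey=0$ we have $V=\nabla(-\Delta)^{-1}\PP f$, and the claim is clear. Let $\Rey>0$. By \eqref{eq.mr2} and \eqref{eq.tau50}, $\nabla u\in L^{50}(Q)$. Lemma \ref{lem.mass} c) then shows that $\int\zeta^2\psi\,dq\in L^6(Q)$. As $|q|^2\le C\zeta$, the right-hand side of
\[
\partial_t\tau+\sum_i\partial_i(u_i\tau)=\nabla u\,\tau+\tau\,\nabla u^{T}+\int q\otimes q\,(bM-\zeta\psi)\,dq
\]
lies in $L^6(Q)$, and so do the products $u_i\tau$. The map $\tau\mapsto u_\tau$ has order $-1$, so $\partial_tu_\tau\in L^6(Q)$. The difference $v=u-u_\tau$ satisfies $v(0)\in W^{2,6}$ and
\[
\Rey\,\partial_tv-\Delta v=\PP(f-\Rey\,u\cdot\nabla u)-\Rey\,\partial_tu_\tau\in L^6(Q).
\]
By \eqref{eq.mr}, $v$ is bounded in $C^{1,\alpha}$.
\end{proof}

\section{Tear-off and the mean stress on moving balls}\label{sec.tear}

In this section and in Proposition \ref{prop.lip} we assume \eqref{eq.V}, and constants may depend on the norm of $V$. We fix $T_1<T^*$. The constants $C,c$ do not depend on $T_1$.

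For $r>0$, an \emph{$r$-path} is a Lipschitz curve $Y:[0,T_1]\to\R^d$ with $|\dot Y-u(t,Y)|\le r$ a.e. A curve with this property on a subinterval extends to an $r$-path by following the flow. An $r$-path is also an $r'$-path for every $r'\ge r$. We define
\[
E:=\sup_{r>0}\ \sup_{Y\ r\text{-path}}\Big(\int_0^{T_1}\fint_{B(Y(t),r)}|\tau|^4\,dx\,dt\Big)^{1/4}.
\]
This is finite because $\tau$ is bounded on $[0,T_1]$. The mean and the oscillation of $\nabla u$ on a ball are
\[
\bar A(t,x,r):=\fint_{B(x,r)}\nabla u,\qquad\omega(t,x,r):=\Big(\fint_{B(x,r)}|\nabla u-\bar A(t,x,r)|^4\Big)^{1/4}.
\]
By Lemma \ref{lem.cz} a), every $r$-path satisfies
\begin{equation}\label{eq.osc}
\|\omega(\cdot,Y(\cdot),r)\|_{L^4(0,T_1)}\le C(1+E).
\end{equation}
We estimate $E$ through the populations of long bonds,
\[
\mu_R(t,x):=\int_{R\le|q|<2R}\psi(t,x,q)\,dq .
\]

\begin{lemma}\label{lem.long}
For every $r>0$, every $r$-path $Y$ and every $R\ge1$,
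\[
\int_0^{T_1}\fint_{B(Y(t),r)}\mu_R\,dx\,dt\le C(1+E)\,R^{-9}.
\]
\end{lemma}

\begin{proof}
We use a time window $\delta:=R^{-70}$ and a threshold $K:=R^{11}$ for the deformation. Since $\mu_R\le C$, the times $t<\delta$ contribute at most $C\delta$.

\emph{a) An affine comparison flow.} Write $\bar A(s):=\bar A(s,Y(s),r)$ and
\[
D(s):=\sum_{k\ge0}2^{-k}r^{-d/4}\|\nabla u(s)-\bar A(s)\|_{L^4(B(Y(s),2^kr))}.
\]
By Lemma \ref{lem.cz} b), $D\le C\sum_k2^{-k/4}\sum_{i\le k}\omega(s,Y,2^ir)$. Hence \eqref{eq.osc} gives $\|D\|_{L^4(0,T_1)}\le C(1+E)$. For $\lambda\ge1$ and $|\xi|\le\lambda r$, the definition of $D$ and Morrey's inequality give
\begin{equation}\label{eq.affine}
\|\nabla u-\bar A\|_{L^4(B(Y,\lambda r))}\le2\lambda r^{d/4}D,\qquad|u(Y+\xi)-u(Y)-\bar A\xi|\le C\lambda^2rD .
\end{equation}
Define $G(s,t)$ by $\partial_sG=\bar A(s)G$ and $G(t,t)=I$. Since $\det G=1$ and $d\le3$, we have $|G|\ge1$ and $|G^{-1}|\le|G|^2$.

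Fix $t\in[\delta,T_1]$ and write $G=G(s,t)$. Let $s_*$ be the smallest number in $[t-\delta,t]$ with $\int_{s_*}^t|G|^\gamma ds\le K^\gamma$. Put
\[
\varepsilon(t):=\int_{s_*}^t|G|^4(1+D)\,ds,\qquad N(q):=\Big(\int_{s_*}^t|Gq|^\gamma ds\Big)^{1/\gamma}.
\]
H\"older's inequality gives $\varepsilon(t)\le K^4\delta^{1-4/\gamma}\big(\fint_{t-\delta}^t(1+D)^4ds\big)^{1/4}$. Therefore
\begin{equation}\label{eq.eps}
\int_\delta^{T_1}\varepsilon(t)\,dt\le CK^4\delta^{1-4/\gamma}(1+E).
\end{equation}

\emph{b) Most particles follow the affine flow.} We claim that
\begin{equation}\label{eq.claim}
\fint_{B(Y(t),r)}\mu_R(t,x)\,dx\le CKR\,\varepsilon(t)+\beta\delta+C\int_{R\le|q|<2R}e^{-cN(q)^\gamma}dq .
\end{equation}
As $\mu_R\le C$, we may assume that $\varepsilon(t)$ is below a small fixed constant. For $x\in B(Y(t),r)$, let $X(s)$ be the particle path with $X(t)=x$, and let $F=F(s,t)$ be its deformation matrix. The vector $\eta:=r^{-1}G^{-1}(X-Y)$ satisfies $|\eta(t)|\le1$. As long as $|\eta|\le2$, estimate \eqref{eq.affine} with $\lambda=2|G|$ and the definition of an $r$-path give
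\[
|\dot\eta|\le|G|^2\big(C|G|^2D+1\big)\le C|G|^4(1+D).
\]
So $|\eta|\le2$ on $[s_*,t]$, and $|X(s)-Y(s)|\le2|G|r$ there. The map $x\mapsto X(s)$ preserves volume, so the first part of \eqref{eq.affine} yields
\[
\fint_{B(Y(t),r)}\int_{s_*}^t|G|^3\,|\nabla u(s,X(s))-\bar A(s)|\,ds\,dx\le C\varepsilon(t).
\]
Call $x$ \emph{good} if the inner integral is at most $1/(4KR)$. The other points fill a fraction at most $CKR\,\varepsilon(t)$ of the ball, which accounts for the first term in \eqref{eq.claim}.

Let $x$ be good. The matrix $H:=G^{-1}F$ solves $\partial_sH=G^{-1}(\nabla u(s,X)-\bar A)G\,H$ and equals $I$ at $s=t$. Hence $|H-I|\le1/(2KR)$ on $[s_*,t]$. For $|q|\le2R$ it follows that $|Fq-Gq|\le|G|/K$, and the right-hand side has norm at most $1$ in $L^\gamma(s_*,t)$. Consequently
\[
\int_{s_*}^t\zeta(Fq)\,ds\ge c_0\int_{s_*}^t|Fq|^\gamma ds\ge c_0\big(2^{1-\gamma}N(q)^\gamma-1\big).
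\]
Now use \eqref{eq.char} with $s=s_*$. Since $\psi\le C$, its first term is at most $Ce^{-cN(q)^\gamma}$. Its second term has total mass at most $\beta\delta$. This proves \eqref{eq.claim}.

\emph{c) Large deformation: tear-off.} Suppose that $s_*>t-\delta$. Then $\int_{s_*}^t|G|^\gamma ds=K^\gamma$, so $N(e_i)\ge K/d$ for some basis vector $e_i$. On a line parallel to $e_i$, let $q_0$ minimize the norm $N$. The triangle inequality gives $2N(q_0+\lambda e_i)\ge|\lambda|K/d$. So the integral of $e^{-cN^\gamma}$ along the line is at most $C/K$. The last integral in \eqref{eq.claim} is therefore at most $CR^{d-1}/K\le CR^2/K$.

\emph{d) Moderate deformation: each bond breaks only once.} If $s_*=t-\delta$, the same integral is at most
\[
g(t):=\int_{|q|\ge R}\exp\Big(-c\int_{t-\delta}^t|G(s,t)q|^\gamma ds\Big)dq .
\]
Split the exponent into two halves and apply Jensen's inequality to one of them. The integrand is then bounded by
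\[
\frac1\delta\int_{t-\delta}^t\exp\Big(-\frac{c\delta}2|G(s,t)q|^\gamma\Big)\exp\Big(-\frac c2\int_s^t|G(s',t)q|^\gamma ds'\Big)ds .
\]
We substitute $p=G(s,t)q$, use $\mathbf 1_{|q|\ge R}\le R^{-\gamma}|G(t,s)p|^\gamma$, and integrate in $t$:
\[
\int_\delta^{T_1}g\,dt\le\frac{R^{-\gamma}}\delta\int_0^{T_1}\!\!\int_{\R^d}e^{-\frac{c\delta}2|p|^\gamma}\int_s^{T_1}|G(t,s)p|^\gamma\,e^{-\frac c2\int_s^t|G(s',s)p|^\gamma ds'}\,dt\,dp\,ds .
\]
The innermost integral is at most $2/c$. Hence $\int_\delta^{T_1}g\,dt\le CR^{-\gamma}\delta^{-1-3/\gamma}$.

\emph{e) Conclusion.} By \eqref{eq.eps}, \eqref{eq.claim}, c) and d), the quantity to be estimated is at most
\[
C\Big(K^5R\,\delta^{0.96}(1+E)+\delta+\frac{R^2}K+R^{-100}\delta^{-1.03}\Big).
\]
The four powers of $R$ are $-11.2$, $-70$, $-9$ and $-27.9$.
\end{proof}

\begin{proposition}\label{prop.E}
We have $E\le C$, uniformly in $T_1<T^*$. Consequently, for every $r$-path $Y$ and every interval $J\subset[0,T_1]$,
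\begin{equation}\label{eq.key}
\int_J\omega(t,Y(t),r)\,dt\le C|J|^{3/4}.
\end{equation}
\end{proposition}

\begin{proof}
We have $|\tau|\le\mu+\sum_R4R^2\mu_R$, where $R$ runs over $1,2,4,\dots$, and also $\mu_R^4\le C\mu_R$. Minkowski's inequality and Lemma \ref{lem.long} give
\[
E\le C+C(1+E)^{1/4}\sum_RR^{2-9/4}\le C+C(1+E)^{1/4}.
\]
Since $E$ is finite, $E\le C$. Estimate \eqref{eq.key} follows from \eqref{eq.osc} and H\"older's inequality.
\end{proof}

\section{Global existence for large data}\label{sec.global}

Estimate \eqref{eq.key} holds along each path, but it does not control a supremum in space taken at each time. The place where the solution is roughest may move from one particle to another. We follow it by a selection argument modelled on the doubling lemma of \cite{PQS}.

\begin{proposition}\label{prop.lip}
If \eqref{eq.V} holds, then $\nabla u$ is bounded on $Q$.
\end{proposition}

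\begin{proof}
Let $0\le t_0<T_1<T^*$, where $t_0$ will be fixed in step e). Put $\Lambda:=2+\|\nabla u\|_{L^\infty((0,T_1)\times\TT^d)}$ and define $\ell$ by \eqref{eq.ell}. The constants $C$ below do not depend on $t_0$, $T_1$ or $\Lambda$. By Lemma \ref{lem.stab} we can choose $\sigma=C\ell^2\ge\ell^2$ such that $|\tau|\le\|\psi(t,x)\|_{(\ell)}\le\sigma/2$ on $[0,T_1]$.

\emph{a) The finest scale.} For $y\ne z$ define the length $\rho=\rho(t,y,z)\in[\,|y-z|,\infty]$ by
\begin{equation}\label{eq.rho}
\|\psi(t,y)-\psi(t,z)\|_{(\ell)}=\sigma\Big(\frac{|y-z|}\rho\Big)^\alpha ,
\end{equation}
and set $\rho(t,y,y)=\infty$. Since $\nabla u\in L^1(0,T_1;C^{1/2})$, Lemma \ref{lem.stab} and \eqref{eq.char} show that $\psi$, with values in $L^1((1+|q|)^2dq)$, is continuous in $(t,x)$ and uniformly $C^{1/2}$ in $x$. As $\alpha<1/2$, the function $1/\rho$ is continuous. By periodicity and $\rho\ge|y-z|$, it attains its maximum.

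Moreover $\|\cdot\|_{(\ell)}/\sigma$ is bounded by the norm of $L^1((1+|q|)^2dq)$. So there is an integer $n_0\ge1$, depending on $t_0$ but not on $T_1$, such that $\rho\ge2^{-n_0}$ for $t\le t_0$. Define the integer $n\ge n_0$ by
\[
2^{-n-1}<\min\{2^{-n_0},\min\rho\}\le2^{-n}.
\]
Lemma \ref{lem.cz} c) applies at every point with the radius $2^{-n-1}$. Summing the oscillations between this radius and $1$, by Lemma \ref{lem.cz} a) and b), we obtain
\begin{equation}\label{eq.Lambda}
\Lambda\le C\ell^2n .
\end{equation}
It remains to bound $n$, and we may assume that $n>n_0$.

\emph{b) Transport of a pair.} A pair $(y,z)$ with $\rho=\rho(t,y,z)\le1$ is called \emph{improvable} at time $t$ if there is a pair $(y',z')$ with
\[
|y'-y|\le2\rho,\qquad\rho(t,y',z')\le\rho/2 .
\]
By continuity and compactness, this is a closed condition. If the pair is not improvable, then $|\tau(y')-\tau(z')|\le\sigma(2|y'-z'|/\rho)^\alpha$ on $B(y,2\rho)$. Lemma \ref{lem.cz} c) then gives
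\begin{equation}\label{eq.schauder}
|\nabla u(t,x)-\nabla u(t,y)|\le C\sigma\big(|x-y|/\rho\big)^\alpha\qquad\text{for }|x-y|\le\rho .
\end{equation}
In particular $|\nabla u|\le|\nabla u(t,y)|+C\sigma$ on the segment $[y,z]$. By \eqref{eq.rho}, we also have
\[
|\nabla u(t,y)-\nabla u(t,z)|\le C\|\psi(t,y)-\psi(t,z)\|_{(\ell)} .
\]
Now let $y(t),z(t)$ be particle paths that form a non-improvable pair for $s<t<s'$. The first bound controls the rate of decrease of $\ln|y-z|$. The second, together with Lemma \ref{lem.stab}, shows that the logarithm of the left-hand side of \eqref{eq.rho} grows at a rate at most $C\ell^5$. Hence
\begin{equation}\label{eq.climb}
\ln\frac{\rho(s)}{\rho(s')}\le\int_s^{s'}\big(|\nabla u(t,y(t))|+C\ell^5\big)\,dt .
\end{equation}

\emph{c) A backward chain of pairs.} Start at a time $t_1\in(t_0,T_1]$ with a pair that realizes $\min\rho$, and transport it backwards in time. Whenever it becomes improvable, replace it by a better pair $(y',z')$, repeatedly if necessary, and continue. Stop when $\rho$ reaches $2^{-n_0}$.

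By \eqref{eq.climb}, transport raises $\ln\rho$ by at most $C\Lambda$ in total. Each replacement lowers it by at least $\ln2$, and it starts from its minimum. So there are at most $C\Lambda$ replacements. By the choice of $n_0$, the procedure stops at a time not smaller than $t_0$.

For $n_0\le j<n$, let $s_j$ be the time at which the procedure first reaches $\rho=2^{-j}$. The starting value of $\rho$ is at most $2^{-j-1}$, and so is its value after each replacement made until then. Hence there is an interval $J_j=(s_j,s_j')$ without replacements such that
\[
\rho(s_j')=2^{-j-1},\qquad\rho(s_j)=2^{-j},\qquad2^{-j-1}\le\rho\le2^{-j}\ \text{ on }J_j .
\]
These intervals are disjoint. Let $y(t)$ denote the first point of the current pair. Summing \eqref{eq.climb} gives
\begin{equation}\label{eq.sum}
(n-n_0)\ln2\le\sum_{j=n_0}^{n-1}\int_{J_j}|\nabla u(t,y(t))|\,dt+C\ell^5 .
\end{equation}

\emph{d) The chain is close to a path.} Remove the jumps of $y$ by setting
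\[
Y(t):=y(t_1)-\int_t^{t_1}u(s,y(s))\,ds .
\]
On $(s_j,t_1]$ each jump has length at most $2^{1-j}$. There we have $|Y-y|\le C\Lambda2^{-j}$, and so $|\dot Y-u(t,Y)|\le C\Lambda^22^{-j}$. We can therefore choose an integer $1\le m\le C\ln\Lambda$ such that, for every $j$,
\begin{equation}\label{eq.path}
|Y-y|\le2^{m-j}\quad\text{and}\quad|\dot Y-u(t,Y)|\le2^{m-j}\qquad\text{a.e. on }(s_j,t_1].
\end{equation}

Let $t\in J_j$. By \eqref{eq.schauder}, $|\nabla u(t,y)-\bar A(t,y,\rho)|\le C\sigma$. If $j\ge m$, we pass from $B(y,\rho)$ to $B(y,2^{m-j+1})$ in at most $m+2$ doublings. We then pass to the smaller ball $B(Y,2^{m-j})$, and from there to $B(Y,1)$. Lemma \ref{lem.cz} a) and b) give
\[
|\nabla u(t,y(t))|\le C\sigma m+C\sum_{0\le i<j-m}\omega(t,Y(t),2^{-i}).
\]
If $j<m$, the same bound holds with an empty sum, by passing directly to $B(y,1)$.

\emph{e) Conclusion.} Insert this bound in \eqref{eq.sum} and exchange the sums. For fixed $i$, the intervals $J_j$ with $j>i+m$ lie in one subinterval of $[t_0,t_1]$ on which $Y$ is a $2^{-i}$-path, by \eqref{eq.path}. So \eqref{eq.key} applies to each $i$, and there are at most $n$ values of $i$. We obtain
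\[
(n-n_0)\ln2\le C_2\,(T^*-t_0)^{3/4}\,n+C\big(\ell^5+\ell^2\ln\Lambda\big),
\]
with $C_2$ independent of $t_0$ and $T_1$. Now fix $t_0$ so that $C_2(T^*-t_0)^{3/4}\le\frac12\ln2$. Then $n\le2n_0+C\ell^5\ln\Lambda$. By \eqref{eq.Lambda} and $\ell\le C\Lambda^{1/100}$,
\[
\Lambda\le C\,n_0\,\Lambda^{7/100}\ln\Lambda .
\]
Thus $\Lambda$ stays bounded as $T_1\to T^*$.
\end{proof}

\begin{theorem}\label{thm.main}
Let Assumptions \ref{ass.zeta}, \ref{ass.bonds} and \ref{ass.fluid} hold. The system \eqref{eq.psi}--\eqref{eq.u} has a unique strong solution on $[0,\infty)$ in each of the following cases:
\begin{enumerate}[i)]
\item $d=2$ and $\Rey\ge0$ is arbitrary;
\item $d=3$ and $0\le\Rey\le\Rey_0$, where $\Rey_0>0$ depends on the other data.
\end{enumerate}
If $d=3$ and $\Rey$ is arbitrary, the maximal time $T^*$ can be finite only if $\int_0^{T^*}\|u\|_5^5\,dt=\infty$.
\end{theorem}

\begin{proof}
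Suppose that $T^*<\infty$, and that either i) or ii) holds, or $d=3$ and $u\in L^5(Q)$. Lemma \ref{lem.bounded} and Proposition \ref{prop.V} give \eqref{eq.V}. By Proposition \ref{prop.lip}, $\nabla u$ is bounded on $Q$. This contradicts Theorem \ref{thm.local}.
\end{proof}

\appendix
\section{Local singular integral estimates}

Time is fixed here and omitted from the notation.

\begin{lemma}\label{lem.cz}
Let $\nabla u=\cT\tau+V$, where $\tau$ is periodic, $|\tau|\le\sigma$ with $\sigma\ge1$, and $V\in C^\alpha(\TT^d)$. With constants depending only on $d$ and $\|V\|_{C^\alpha}$:
\begin{enumerate}[a)]
\item $|\bar A(x,1)|\le C\sigma$, and for all $r>0$
\[
\omega(x,r)\le C+C\sum_{k\ge1}2^{-k}\Big(\fint_{B(x,2^kr)}|\tau|^4\Big)^{1/4}\le C\sigma ;
\]
\item if $B(x,r)\subset B(x',r')$ and $r'\le2r$, then $|\bar A(x,r)-\bar A(x',r')|\le C\omega(x',r')$;
\item if $\rho\le1$ and $|\tau(y')-\tau(z')|\le2\sigma(|y'-z'|/\rho)^\alpha$ on $B(y,2\rho)$, then
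\[
|\nabla u(x)-\nabla u(y)|\le C\sigma(|x-y|/\rho)^\alpha\qquad\text{for }|x-y|\le\rho .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part b) is H\"older's inequality, and $|\bar A(x,1)|\le C\|\nabla u\|_2\le C\sigma$. The contribution of $V$ to the remaining bounds is immediate.

The symbol of $\cT$ is homogeneous of degree zero and smooth away from the origin. On $\R^d$ such an operator is bounded on $L^4$ and for the $C^\alpha$ seminorm, and its kernel satisfies $|\nabla k(\xi)|\le C|\xi|^{-d-1}$ \cite{St}. For a cut-off function $\chi$ equal to $1$ near $x_1$ and $x_2$,
\[
\cT\tau(x_1)-\cT\tau(x_2)=\cT(\chi\tau)(x_1)-\cT(\chi\tau)(x_2)+\int_{\R^d}\big(k(x_1-\xi)-k(x_2-\xi)\big)(1-\chi)\tau\,d\xi .
\]
For a), take $\chi=\mathbf 1_{B(x,2r)}$ and $x_1,x_2\in B(x,r)$. We use the $L^4$ bound for $\cT(\chi\tau)$, while the integral is at most $C\sum_{k\ge1}2^{-k}\fint_{B(x,2^kr)}|\tau|$.

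For c), take $\chi$ equal to $1$ on $B(y,3\rho/2)$ and supported in $B(y,2\rho)$, with $|\nabla\chi|\le C/\rho$. The $C^\alpha$ seminorm of $\chi\tau$ is at most $C\sigma\rho^{-\alpha}$, and the integral is at most $C\sigma|x-y|/\rho$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} H.~Bahouri and J.-Y.~Chemin. \'Equations de transport relatives \`a des champs de vecteurs non-lipschitziens et m\'ecanique des fluides. {\em Arch. Ration. Mech. Anal.}, 127:159--181, 1994.

\bibitem{Bell} G.~I. Bell. Models for the specific adhesion of cells to cells. {\em Science}, 200:618--627, 1978.

\bibitem{BLM} M.~Bul\'{\i}\v{c}ek, T.~Los, and J.~M\'alek. On three-dimensional flows of viscoelastic fluids of Giesekus type. arXiv:2403.17348, 2024.

\bibitem{CM} J.-Y.~Chemin and N.~Masmoudi. About lifespan of regular solutions of equations related to viscoelastic fluids. {\em SIAM J. Math. Anal.}, 33:84--112, 2001.

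\bibitem{Ch1} L.~Chupin. Global existence results for some viscoelastic models with an integral constitutive law. {\em SIAM J. Math. Anal.}, 46:1859--1873, 2014.

\bibitem{Ch2} L.~Chupin. Global strong solutions for some differential viscoelastic models. arXiv:1807.06946, 2018.

\bibitem{CFTZ} P.~Constantin, C.~Fefferman, E.~S. Titi, and A.~Zarnescu. Regularity of coupled two-dimensional nonlinear Fokker--Planck and Navier--Stokes systems. {\em Comm. Math. Phys.}, 270:789--811, 2007.

\bibitem{CK} P.~Constantin and M.~Kliegl. Note on global regularity for two-dimensional Oldroyd-B fluids with diffusive stress. {\em Arch. Ration. Mech. Anal.}, 206:725--740, 2012.

\bibitem{CoM} P.~Constantin and N.~Masmoudi. Global well-posedness for a Smoluchowski equation coupled with Navier--Stokes equations in 2D. {\em Comm. Math. Phys.}, 278:179--191, 2008.

\bibitem{CDL} G.~Crippa and C.~De~Lellis. Estimates and regularity results for the DiPerna--Lions flow. {\em J. Reine Angew. Math.}, 616:15--46, 2008.

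\bibitem{GT} M.~S. Green and A.~V. Tobolsky. A new approach to the theory of relaxing polymeric media. {\em J. Chem. Phys.}, 14:80--92, 1946.

\bibitem{GS} C.~Guillop\'e and J.-C.~Saut. Existence results for the flow of viscoelastic fluids with a differential constitutive law. {\em Nonlinear Anal.}, 15:849--869, 1990.

\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov, and N.~N. Ural'tseva. {\em Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical Society, 1968.

\bibitem{LZZ} F.~Lin, P.~Zhang, and Z.~Zhang. On the global existence of smooth solution to the 2-D FENE dumbbell model. {\em Comm. Math. Phys.}, 277:531--553, 2008.

\bibitem{Ma1} N.~Masmoudi. Global existence of weak solutions to macroscopic models of polymeric flows. {\em J. Math. Pures Appl.}, 96:502--520, 2011.

\bibitem{Ma2} N.~Masmoudi. Global existence of weak solutions to the FENE dumbbell model of polymeric flows. {\em Invent. Math.}, 191:427--500, 2013.

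\bibitem{MO} V.~Mili\v si\'c and D.~Oelz. Tear-off versus global existence for a structured model of adhesion mediated by transient elastic linkages. arXiv:1506.00824, 2015.

\bibitem{MO2} V.~Mili\v si\'c and D.~Oelz. Space dependent adhesion forces mediated by transient elastic linkages: new convergence and global existence results. arXiv:1706.02650, 2017.

\bibitem{PQS} P.~Pol\'a\v cik, P.~Quittner, and P.~Souplet. Singularity and decay estimates in superlinear problems via Liouville-type theorems, I. {\em Duke Math. J.}, 139:555--579, 2007.

\bibitem{St} E.~M. Stein. {\em Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}. Princeton University Press, 1993.

\bibitem{SWZ} Y.~Sun, C.~Wang, and Z.~Zhang. A Beale--Kato--Majda blow-up criterion for the 3-D compressible Navier--Stokes equations. {\em J. Math. Pures Appl.}, 95:36--47, 2011.

\bibitem{TE1} F.~Tanaka and S.~F. Edwards. Viscoelastic properties of physically crosslinked networks. 1. Transient network theory. {\em Macromolecules}, 25:1516--1523, 1992.

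\bibitem{TE2} F.~Tanaka and S.~F. Edwards. Viscoelastic properties of physically crosslinked networks. Part 1. Non-linear stationary viscoelasticity. {\em J. Non-Newtonian Fluid Mech.}, 43:247--271, 1992.

\bibitem{WZZ} Y.~Wang, S.~Zhang, and Z.~Zhang. Global well-posedness of strong solutions to the initial-boundary value problem for a two-dimensional stress-diffusive Oldroyd-B model in the creeping flow regime. arXiv:2608.25333, 2026.

\bibitem{Ya} M.~Yamamoto. The visco-elastic properties of network structure I. General formalism. {\em J. Phys. Soc. Japan}, 11:413--421, 1956.

\end{thebibliography}

\end{document}
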